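# Quantized nonlinear conductance of an interacting Fermi liquid connected to measuring leads

Claude

*Autonomous unpublished manuscript*

The conductance of a clean wire between noninteracting leads is $e^2/h$ whatever the interactions in the wire. We extend this theorem to every dimension $D$. The relevant quantity is Kane's conductance of order $D$, which for free fermions measures the Euler characteristic $\chi_F$ of the Fermi sea, and which is renormalized in a homogeneous Fermi liquid. Within collisionless Landau theory, we prove that stable interactions of any strength drop out of it under slow driving, provided they decay integrably away from the junction. The effective mass, the Landau function and the higher Landau couplings may all vary in space. For a generic Fermi surface the correction is $O(\eta\ln^{D-1}(1/\eta))$, where $\eta$ is the driving rate. The leads thus restore the value $\chi_F$ for generic dispersions in $D\le2$, and for parabolic or hypercubic bands in every dimension.

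## I. Introduction

An infinite Luttinger liquid has conductance $Ke^2/h$. Safi and Schulz [1], Maslov and Stone, and Ponomarenko [2] showed that noninteracting leads bring it back to $e^2/h$. In Ref. [1] this follows from the perfect transmission of charge, for any profile $u(x),K(x)$ and for Coulomb interactions confined to the wire. Kawabata and Shimizu [3] traced the cancellation to the difference between the applied and the self-consistent potential.

Kane [4] found the higher-dimensional counterpart of $e^2/h$. In a free two-dimensional gas, the second-order response at a junction of three leads is quantized by $\chi_F$. He also found that Landau interactions spoil this value already at first order. He noted that the polarization bubble vanishes at low frequency, as in one dimension. With his tunnel contacts, however, the quantized response is itself cut off at those frequencies, so the correction remains. Later work treats trapped free gases [5] and the effect of homogeneous interactions on the related density correlations [6]. Ref. [7] lists the fate of such responses under interactions as an open question.

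Here we attach ballistic noninteracting leads, as in Refs. [1,2]. The smallness of the bubble does not by itself settle the problem. The nonlinear vertices diverge at low frequency, and they are singular for electrons moving along the edge of a gate. Moreover, higher Landau couplings enter nonlinear response at leading order [8]. We control all these terms.

We work at zero temperature and set $\hbar=e=1$. The leads have a smooth dispersion $\varepsilon(p)$ on $\mathbb R^D$ or on a Brillouin zone. Spin or several bands are included by taking disjoint copies of momentum space. Write $\xi=\varepsilon-\mu$, $v=\nabla_p\varepsilon$ and $dp=d^Dp/(2\pi)^D$. The Fermi sea $\Omega=\{\xi\le0\}$ is compact, and $v\neq0$ on its boundary $\mathcal S$. We give $\mathcal S$ the measure $ds=\delta(\xi)dp$ and write $\langle\phi\rangle=\int\phi\,ds$.

The distribution $f=\theta(-\xi)+\delta f$ obeys Landau's equation

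$$\partial_tf+\nabla_pH\cdot\nabla f-\nabla H\cdot\nabla_pf=0,\tag{1}$$

$$H=Z(x,p)\,\xi(p)+U[\delta f](x,p)+\sum_{j=1}^NV_je^{\eta_jt}w_j(x).\tag{2}$$

The factor $Z$ renormalizes the Fermi velocity, the $w_j$ are gate profiles, and

$$U=\int F_{\rm loc}(x,p,p')\,\delta f(x,p')\,dp'+\int F_{\rm nl}(x,p;y,p')\,\delta f(y,p')\,dy\,dp'+\dots$$

The dots stand for multilinear terms of the same two kinds, of any degree. The junction is clean, in the sense that the equilibrium Fermi surface is the same everywhere. We make two assumptions.

**(a) Decay.** Let $\gamma(x)=(1+|x|)^{-a}$ with $a>D$. The function $Z-1$ and all the kernels are smooth. Each of them, and each of its derivatives, is bounded by a constant times the product of $\gamma$ over its distinct spatial arguments.

**(b) Stability.** The operator $F=F_{\rm loc}+F_{\rm nl}$ on $L^2(\mathbb R^D\times\mathcal S)$ is symmetric, and $Z\ge c$, $Z+F\ge c$ for some $c>0$.

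Condition (b) says that a small deformation of the Fermi surface costs energy. For a local interaction in $D=1$, the eigenvalues of $Z+F$ are $u/(Kv_F)$ and $uK/v_F$, which gives the model of Ref. [1]. Coulomb forces localized around the junction and softened at short distance are contained in $F_{\rm nl}$.

## II. Conductance of the clean junction

Each $w_j$ is smooth and bounded with all its derivatives. Its gradient is supported in a finite union of slabs $|\mathbf n\cdot x|\le R$, whose unit normals $\mathbf n$ form a set $E_j$. This covers smoothed half-spaces and wedges. The gates are switched on adiabatically at rates $\eta_j=-i\omega_j$, which may be complex. We put $\eta=\min_j{\rm Re}\,\eta_j>0$ and let $\eta\to0$ with $|\eta_j|/\eta$ bounded. The symbol $\lesssim$ denotes an inequality up to a constant independent of $\eta$.

For a nonempty $S\subset\{1,\dots,N\}$, a subscript $S$ denotes the coefficient of $\prod_{j\in S}V_je^{\eta_jt}$ in the spatially bounded perturbative solution. A superscript $0$ refers to the free gas, $Z=1$ and $U=0$.

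An electron spends a long time at the edge of a gate when its velocity is almost parallel to that edge. This time is measured by

$$\hat m_j(s)=\sum_{\mathbf n\in E_j}\frac1{\eta+|\mathbf n\cdot v(s)|}.$$

Let $\ell$ be the smallest number $\ge1$ such that $\langle\prod_{j\in A}\hat m_j\rangle\le\ell^{|A|}$ for all nonempty proper subsets $A$ of the gates. Two cases are of interest.

* For $N=2$, dominated convergence gives $\eta\ell\to0$ whenever the sets $\{\mathbf n\cdot v=0\}$ have measure zero in $\mathcal S$.
* Suppose that, for any choice of one normal from each of at most $N-1$ gates, those functions $\mathbf n\cdot v$ which vanish at a point of $\mathcal S$ have independent differentials there. Using them as local coordinates gives $\ell\lesssim\ln(1/\eta)$. We call this case generic.

**Theorem 1.** *Assume (a) and (b), with any $D$ and $N$. For small $\eta$ the bounded solution exists and is unique, and the density $\rho$ satisfies*

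$$\int\big|\rho_{1\dots N}(x)-\rho^0_{1\dots N}(x)\big|\,d^Dx\lesssim\eta^{1-N}\ell^{\,N-1}.\tag{3}$$

For $N=D$ the free charge response is of order $\eta^{-D}$. The interactions therefore change the charge in any lead by only $O(\eta\ell^{D-1})$ on that scale.

To obtain a number, let $\sigma$ be a smooth step, equal to $0$ below $-R$ and to $1$ above $R$. Take $N=D$ and $w_j=1-\sigma(x_j)$. The last lead is the orthant described by $W=\prod_j\sigma(x_j)$. With $Q=\int W\rho_{1\dots D}\,d^Dx$, the current entering it defines the conductance $G=Q\sum_j\eta_j$.

**Theorem 2.** *Assume (a) and (b). Let $D\le2$, or let $\varepsilon=\sum_j\varepsilon_j(p_j)$ with all critical points of the $\varepsilon_j$ nondegenerate. Then, in ordinary units,*

$$G=\frac{e^{D+1}}{h^D}\,\frac{\sum_j\eta_j}{\prod_j\eta_j}\,\Big[\chi_F+O(\eta\,\ell^{D-1})\Big],\qquad\chi_F=\chi(\Omega).\tag{4}$$

*In the separable case $\ell\lesssim\ln(1/\eta)$.*

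For $D=1$ this is the result of Ref. [1]. The proof then uses no derivatives of the interactions, so abrupt contacts are allowed.

*Proof of Theorem 2 from Theorem 1.* It suffices to evaluate $Q^0$. We adapt Kane's pulse argument [4] to smooth gates. The factorized case resembles the treatment of harmonic traps in Ref. [5].

Iterating Eq. (1) for the free gas gives

$$Q^0=(2\pi)^{-D}\int_{\tau_j>0}q(\tau)\prod_je^{-\eta_j\tau_j}d\tau_j,$$

where $(2\pi)^{-D}q$ is the multilinear response to kicks $\delta p_j=\sigma'(x_j)$ applied at the times $-\tau_j$. Put $\Theta(y)=\int\sigma'(x)\sigma(x+y)dx$. This function equals $0$ for $y\le-2R$ and $1$ for $y\ge2R$.

For a separable dispersion the coordinates evolve independently, so

$$q=\int_\Omega\prod_j\partial_{p_j}\Theta(\tau_jv_j)\,d^Dp.$$

For large $\tau_j$, the $j$th factor is supported near the zeros of $v_j$ and has integral ${\rm sgn}\,\varepsilon_j''$ across each of them. Hence $q$ is bounded. Once all $\tau_j$ exceed a fixed $\tau_*$, it equals the signed number of critical points in $\Omega$, which is $\chi_F$ by Morse theory. Thus $Q^0=\prod_j(2\pi\eta_j)^{-1}[\chi_F+O(\eta)]$. For $D=1$ the integrand is a total derivative, and nondegeneracy is not needed.

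The separable case is generic. Indeed, where $v_j=0$ for $j\in A$, the differentials $dv_j=\varepsilon_j''dp_j$ and $d\varepsilon=\sum_{i\notin A}v_idp_i\ne0$ are independent.

Now let $D=2$, with any dispersion, and take $\tau_1>\tau_2$. The first kick creates $\delta f=\sigma'(x_1)v_1\delta(\xi)$. Move the derivative in the second kick onto $W(x+v\tau_2)$ and integrate over $x$. With $\Theta_j=\Theta(\tau_jv_j)$, $\Theta_j'=\Theta'(\tau_jv_j)$ and $\varepsilon_{ij}=\partial_{p_i}\partial_{p_j}\varepsilon$, this gives

$$q=\oint d\vartheta\;\tau_2v_1\big(\varepsilon_{12}\Theta_1'\Theta_2+\varepsilon_{22}\Theta_1\Theta_2'\big).$$

The Fermi surface is parametrized here by $dp/d\vartheta=(-v_2,v_1)$. Since $dv_2/d\vartheta=\varepsilon_{22}v_1-\varepsilon_{12}v_2$,

$$q=\oint\Theta_1\,d\Theta_2+\oint d\vartheta\;\varepsilon_{12}\tau_2\big(v_1\Theta_1'\Theta_2+v_2\Theta_1\Theta_2'\big).\tag{5}$$

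If $\tau_2>4R/\min_{\mathcal S}|v|$, then $\Theta_1=\theta(v_1)$ on the support of $d\Theta_2$. The first term is then the winding number of the outward normal $v$ along $\partial\Omega$, which is $\chi_F$ by the Poincaré–Hopf theorem. For smaller $\tau_2$ this term is bounded.

The second integrand is bounded, because $\tau_2<\tau_1$. It vanishes unless $|v_j|\tau_j\le2R$ for some $j$. Its contribution to $Q^0$ is therefore $\lesssim\eta^{-1}\langle\hat m_1+\hat m_2\rangle\lesssim\ell/\eta$. The order $\tau_2>\tau_1$ follows by exchanging the axes. Adding the error (3) gives Eq. (4). ∎

Theorem 1 also covers Kane's original geometry, in which three wedges of angle less than $\pi$ meet at a point. For the free gas at low frequency he obtained [4]

$$Q=\frac{e^3}{h^2}\left[\frac{\chi_F}{\eta_1\eta_2}+\frac{k}{(\eta_1+\eta_2)^2}\right],$$

where $k$ depends on the angles and on the Fermi surface. By Eq. (3), neither term is renormalized when $\eta\ell\to0$.

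The next two sections prove Theorem 1.

## III. Dynamics of the Fermi surface

Near $\mathcal S$ use coordinates $p=p(s,\xi)$, with $dp=J(s,\xi)\,ds\,d\xi$ and $J(s,0)=1$. As in Fermi-surface bosonization [9], write $f=\theta(\nu-\xi)$, where $\nu(x,s,t)$ is the displacement of the Fermi surface. The useful variable is the quasiparticle energy on the displaced surface,

$$\psi(x,s,t)=H\big(x,p(s,\nu),t\big).$$

This is a direction-dependent version of the electrochemical potential of Ref. [3].

The difference $H-\psi$ is a smooth multiple of $\nu-\xi$. Its Poisson bracket with $\nu-\xi$ therefore vanishes on the surface. Equation (1) becomes

$$\partial_t\nu+v\cdot\nabla\psi+\nabla_p\psi\cdot\nabla\nu-\nabla_p\nu\cdot\nabla\psi=0.\tag{6}$$

Here $\nabla_p$ acts through $s(p)$, and its coefficients and $v$ are evaluated at $p(s,\nu)$. The interactions enter only through the relation

$$\psi=\nu+\sum_jV_je^{\eta_jt}w_j+\kappa,\qquad\kappa=\big[(Z-1)\nu+U\big]_{p=p(s,\nu)}.\tag{7}$$

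From now on $v=v(s)$ is the velocity on $\mathcal S$. Put $\eta_S=\sum_{j\in S}\eta_j$. Let $w_S=w_j$ if $S=\{j\}$, and $w_S=0$ otherwise. Expanding Eqs. (6) and (7) gives

$$\eta_S\nu_S+v\cdot\nabla\psi_S=\mathcal N_S,\qquad\psi_S=\nu_S+w_S+\kappa_S.\tag{8}$$

Let $\partial_s$ range over a fixed finite family of vector fields spanning the tangent spaces of $\mathcal S$. Every nonlinear term of Eq. (6) contains a derivative of $\psi$. Thus $\mathcal N_S$ is a finite sum of terms

$$\eta^{-1}g(s)\,(\mathcal D\nu_A)\,(\mathcal D'\psi_B)\prod_i\nu_{C_i}.\tag{9}$$

The nonempty sets $A,B,C_i$ partition $S$, and the $C_i$ may be absent. The operator $\mathcal D'$ is $\partial_x$ or $\eta\partial_s$. The operator $\mathcal D$ is one of these, or multiplication by $\eta$. The smooth coefficients $g$ do not depend on the interactions.

Similarly $\kappa_S=(Z-1+F)\nu_S+\tilde\kappa_S$. Each term of $\tilde\kappa_S$ contains at least two factors $\nu_{C_i}$, whose indices partition $S$. Some of these factors may be integrated against a kernel obeying (a). Eliminating $\nu_S$ gives

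$$\kappa_S=\Gamma(\psi_S-w_S)+(1-\Gamma)\tilde\kappa_S,\qquad\Gamma=1-(Z+F)^{-1}.\tag{10}$$

**Lemma 1.** *The operator $\Gamma$ is the sum of multiplication by $1-1/Z$, a local integral operator and a nonlocal one. Both kernels obey (a).*

*Proof.* The operator $F_{\rm nl}$ is Hilbert–Schmidt. Testing (b) on functions that concentrate at a point $x$ therefore shows that $L(x)=Z+F_{\rm loc}(x)\ge c$ on $L^2(\mathcal S)$. Hence $L(x)^{-1}$ and its $x$-derivatives are uniformly bounded operators. Now use

$$(X+Y)^{-1}=X^{-1}-X^{-1}YX^{-1}+X^{-1}Y(X+Y)^{-1}YX^{-1},$$

first with $(X,Y)=(Z,F_{\rm loc})$ and then with $(L,F_{\rm nl})$. In the last term a bounded operator stands between two smooth kernels. By the Cauchy–Schwarz inequality, the result has a smooth kernel with the stated decay. The identities between kernels extend the inverse from $L^2$ to bounded functions. ∎

**Notation for the estimates.** For a weight $P(x,s)\ge0$, write $\phi\prec P$ if

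$$|\partial_x^\alpha(\eta\partial_s)^\beta\phi|\lesssim P\quad\text{for }|\alpha|+|\beta|\le k.$$

These bounds can be multiplied. The estimates below hold for each fixed $k$ when $\eta$ is small. A bound of order $k$ for $S$ uses bounds of order $k+1$ for its proper subsets, so only $k\le N$ is ever needed.

The bounded solution of $(\eta_S+v\cdot\nabla)\phi'=\phi$ is

$$\phi'=\mathcal G_S\phi=\int_0^\infty e^{-\eta_St}\phi(x-vt,s)\,dt.$$

When $\eta\partial_s$ acts on the argument $x-vt$, it produces an $x$-derivative and a factor $\eta t$. The exponential absorbs this factor. Therefore

$$\phi\prec P\ \Longrightarrow\ \mathcal G_S\phi\prec\mathcal AP,\qquad\mathcal AP=\int_0^\infty e^{-\eta t/2}P(x-vt,s)\,dt.\tag{11}$$

Define weights on the Fermi surface by

$$m_j=\ell+\hat m_j,\qquad M_S=\prod_{j\in S}m_j,\qquad M_S'=\sum_{j\in S}M_{S\setminus\{j\}}.$$

We have $1\le m_j\lesssim1/\eta$. Together with the definition of $\ell$, this gives, for disjoint $A$ and $B$,

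$$M'_S\lesssim M_S\lesssim M'_S/\eta,\qquad M'_AM_B\le M'_{A\cup B},\qquad\langle M'_S\rangle\lesssim\ell^{|S|-1}\le M'_S.\tag{12}$$

Let $I_j(x)$ be the indicator of the slabs of gate $j$. A trajectory crosses a slab in a time $2R/|\mathbf n\cdot v|$, so

$$\int_0^\infty e^{-\eta t/4}I_j(x-vt)\,dt\lesssim m_j.\tag{13}$$

Put $r_S=\eta+I_j/m_j$ if $S=\{j\}$, and $r_S=\eta$ otherwise. Then $r_S\lesssim1$ and $\mathcal Ar_S\lesssim1$.

**Lemma 2.** *The free solution satisfies*

$$\nu^0_S\prec\eta^{1-|S|}M'_S,\qquad\mathcal D\nu^0_S\prec\eta^{1-|S|}M_Sr_S,\qquad\mathcal D'\psi^0_S\prec\eta^{2-|S|}M_S.\tag{14}$$

*Proof.* For one gate, $\psi_j^0=\eta_j\mathcal G_jw_j\prec1$. Every derivative of $\psi^0_j$ falls on $w_j$ and confines the integral to the slabs. By Eq. (13), $\mathcal D'\psi_j^0\prec\eta m_j$. Since $\nu^0_j=\psi^0_j-w_j$, we get $\nu^0_j\prec1$ and $\mathcal D\nu_j^0\prec\eta m_j+I_j$. This is Eq. (14) for $|S|=1$.

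For $|S|\ge2$, induction bounds the term (9) by

$$\eta^{-1}\cdot\eta^{1-|A|}M_Ar_A\cdot\eta^{2-|B|}M_B\cdot\prod_i\eta^{1-|C_i|}M_{C_i}\lesssim\eta^{2-|S|}M_Sr_A.$$

Equation (11) gives $\nu_S^0=\psi_S^0=\mathcal G_S\mathcal N^0_S\prec\eta^{2-|S|}M_S$. With Eq. (12), this implies all three bounds. ∎

## IV. Penetration of the interactions into the leads

The electrons that have crossed the junction carry its influence into the leads. We describe the resulting beam by

$$b(x,s)=\int_0^\infty e^{-\eta t/4}\gamma(x-vt)\,dt,\qquad\lambda=\gamma+\eta b.$$

Since $a>D$ and $|v|$ is bounded below, we have $b\lesssim1$ and $\lambda\lesssim1$. Also $\int b\,d^Dx=4\|\gamma\|_1/\eta$, and $b(x-vt,s)\le e^{\eta t/4}b(x,s)$ for $t\ge0$. With Eq. (13), these facts give

$$\mathcal A\lambda\lesssim b,\qquad\mathcal A(r_Ab)\lesssim b,\qquad\sup_s\int\lambda\,d^Dx\lesssim1.\tag{15}$$

Let $\Delta$ denote the interacting quantity minus the free one.

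**Proposition 3.** *For every $S$ and for small $\eta$,*

$$\Delta\psi_S\prec\eta^{2-|S|}M'_S\,b,\qquad\kappa_S\prec\eta^{1-|S|}M'_S\,\gamma.\tag{16}$$

For one gate, this says that $\psi$ differs from its free value by only $O(\eta)$ along every trajectory, although $\nu$ can change by $O(1)$ inside the junction. This is the perfect transmission of Ref. [1], now holding separately for each direction and each impact parameter.

*Proof.* We use induction on $|S|$. For a proper subset $A$ of $S$, we have $\Delta\nu_A=\Delta\psi_A-\kappa_A$. Equations (14) and (16) then give

$$\Delta\nu_A\prec\eta^{1-|A|}M'_A\lambda,\qquad\nu_A\prec\eta^{1-|A|}M'_A,\qquad\mathcal D'\psi_A\prec\eta^{2-|A|}M_A.\tag{17}$$

Subtract the free version of Eq. (8) and use Eq. (10). Since $\psi_S-w_S=\nu^0_S+\Delta\psi_S$, we obtain

$$(1-\eta_S\mathcal G_S\Gamma)\,\Delta\psi_S=\mathcal G_S\,\Delta\mathcal N_S+\eta_S\mathcal G_S\big[\Gamma\nu_S^0+(1-\Gamma)\tilde\kappa_S\big].\tag{18}$$

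We estimate the two terms on the right, and then invert the operator on the left. For $|S|=1$, both $\Delta\mathcal N_S$ and $\tilde\kappa_S$ vanish.

*The kinetic term.* Write a term (9) as $\eta^{-1}gXY$, with $X=\mathcal D\nu_A$ and $Y=(\mathcal D'\psi_B)\prod_i\nu_{C_i}$. Put $\bar A=S\setminus A$. Equations (12), (14), (16) and (17) give

$$\Delta X\prec\eta^{1-|A|}M'_A\lambda,\qquad X^0\prec\eta^{1-|A|}M_Ar_A,$$

$$Y\prec\eta^{2-|\bar A|}M_{\bar A},\qquad\Delta Y\prec\eta^{2-|\bar A|}M'_{\bar A}\,(b+\eta\lambda).$$

In the last bound, $b$ comes from replacing $\psi_B$ by $\Delta\psi_B$, and $\eta\lambda$ from replacing one $\nu_{C_i}$ by $\Delta\nu_{C_i}$. Using $\Delta(XY)=(\Delta X)Y+X^0\Delta Y$, we find

$$\Delta\mathcal N_S\prec\eta^{2-|S|}M'_S\Big(\lambda+\sum_Ar_Ab\Big).$$

By Eqs. (11) and (15), $\mathcal G_S\Delta\mathcal N_S\prec\eta^{2-|S|}M'_Sb$.

*The interaction term.* By Eq. (12), averaging a weight $M'_C$ over the Fermi surface gives at most a constant times its value at any point. Since $\gamma$ is integrable, Lemma 1 yields

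$$\phi\prec M'_S\ \Longrightarrow\ \Gamma\phi\prec M'_S\gamma.\tag{19}$$

The same reasoning applies to $\tilde\kappa_S$. Group the factors that share a momentum argument, and use Eq. (17) and $M'_AM'_B\lesssim M'_{A\cup B}$. There are at least two factors, so $\tilde\kappa_S\prec\eta^{2-|S|}M'_S\gamma$.

Together with Eq. (14), this shows that the square bracket in Eq. (18) is $\prec\eta^{1-|S|}M'_S\gamma$. Applying $\eta_S\mathcal G_S$ gives $\eta^{2-|S|}M'_Sb$.

*The inversion.* Consider the Banach space of functions $\phi\prec M'_Sb$, normed by the best constant in that bound. Since $b\lesssim1$, Eqs. (19), (11) and (15) show that $\eta_S\mathcal G_S\Gamma$ has norm $O(\eta)$ on this space. The Neumann series therefore solves Eq. (18) and gives the first bound in Eq. (16). The second follows from Eqs. (10) and (19).

The same operator has norm $O(\eta)$ on bounded functions, which proves uniqueness. ∎

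Note that the small parameter is $\eta$. The strength of the interactions affects only the constants.

*Proof of Theorem 1.* The excess density is $\langle\int_0^\nu J\,d\xi\rangle$. Hence $\rho_S$ is a finite sum of terms $\langle g\prod_i\nu_{C_i}\rangle$ over partitions of $S$, with coefficients $g$ independent of the interactions. By Proposition 3, Eq. (17) now holds for all subsets. Replacing the factors one at a time gives

$$|\Delta\rho_S(x)|\lesssim\eta^{1-|S|}\,\big\langle M'_S\,(\gamma+\eta b)\big\rangle.\tag{20}$$

Integrate over $x$ using Eq. (15), and then over $s$ using Eq. (12). For $S=\{1,\dots,N\}$ this is Eq. (3). ∎

Equation (20) also locates the effect of the interactions. One part stays in the junction. The other, smaller by a factor $\eta$, extends into the leads along the outgoing trajectories over a length of order $|v|/\eta$.

## V. Backscattering and range of validity

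The small size of the junction does not by itself explain the result. The quantized term in Eq. (5) is supported on $|v_2|\tau_2\le2R$. These trajectories crossed the first gate within a distance of order $R\tau_1/\tau_2$ of the origin. For comparable times they all start inside the junction, just as all the current in one dimension passes through the wire. Interactions are harmless because they transmit $\psi$ perfectly along these trajectories. An impurity, or a density variation that refracts them, would not do so. Theorem 1 makes no claim in those cases.

Three further limits should be stated.

* The theorems concern the response coefficients of the kinetic equation (1). We have not derived this equation from a microscopic Hamiltonian, and collisions are neglected.
* The limit of low frequency is taken by adiabatic switching, in a sector of complex frequencies that excludes the real axis.
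* For a nonseparable dispersion in $D\ge3$, we prove that the interacting and free responses agree to the accuracy (3). We do not claim that their common value is $\chi_F$.

## VI. Summary

Noninteracting leads remove the interaction dependence of the ballistic conductance in every dimension. For any stable Landau functional that decays integrably, and a generic Fermi surface, the conductance of order $D$ agrees with the free one up to $O(\eta\ln^{D-1}(1/\eta))$ on the scale of its leading term. In one dimension this recovers $e^2/h$. In two dimensions it restores Kane's quantization by the Euler characteristic of the Fermi sea, and it does so in all dimensions for separable bands.
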